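\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\overline{d}}
\newcommand{\fre}{\operatorname{fr}_{e}}
\newcommand{\frp}{\operatorname{fr}_{pr}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }

\begin{document}

\title[VARIATION OF SETS BY SYMMETRY AND CATEGORY]{DIRECTIONAL VARIATION OF SETS\\ BY SYMMETRY AND CATEGORY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chleb\'\i k proved that the variation of an arbitrary set $A\subset\R^n$ in a given direction equals the projection measure of its essential boundary, and also that of its smaller preponderant boundary. We give a short proof of this theorem in its full generality. A symmetry argument shows that the epigraph of any Borel function has upper density at least $\frac12$ over almost every point of its domain. Baire's theorem then shows that, on almost every line in the given direction, the preponderant boundary is dense among the points where the line passes between $A$ and its complement.
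\end{abstract}

\keywords{directional variation, preponderant boundary, projection measure, Baire category}
\subjclass{Primary: 28A75, 49Q15; Secondary: 26B30}

\maketitle

\section{INTRODUCTION}

By the work of De Giorgi and Federer, the perimeter of a measurable set $A\subset\R^n$ is the $(n-1)$-dimensional measure of its essential boundary $\fre A$ (see \cite[4.5.6, 4.5.11]{F}). This boundary consists of the points where neither $A$ nor its complement has density zero.

Chleb\'\i k \cite[Theorem 4.5]{C} found a version of this fact that involves a single direction $\tau$ and assumes nothing about $A$. For every open set $\Omega$, the variation of $A$ in $\Omega$ in the direction $\tau$ satisfies
$$P_{\Omega,\tau}(A)=\mu_\tau(\Omega\cap\fre A)=\mu_\tau(\Omega\cap\frp A).$$
Here $\mu_\tau$ measures the projection along $\tau$, counting multiplicities. The preponderant boundary $\frp A$ is the set where the upper densities of $A$ and of its complement are both at least $\frac12$. Our aim is a simpler proof of these equalities (Theorem 4.4).

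It is classical that $P_{\Omega,\tau}(A)$ is obtained by counting, on each line parallel to $\tau$, the points where the line passes between $A$ and $A^c$ (its \emph{hits}), and integrating. The difficulty is to produce enough boundary points on almost every line. Federer \cite[4.5.11]{F} does this for $\fre A$, working with points where density ratios stay below a small constant; see also \cite[Section 5.11]{EG}. To reach the sharp constant $\frac12$, Chleb\'\i k exhausts the preponderant interior and exterior by closed sets and subdivides these further. He slides a ball until it touches one of the pieces and estimates its overlap with a second, much smaller ball. A nested interval lemma for $F_\sigma$ sets completes his argument.

Other approaches to Federer's criterion, valid in metric spaces, are due to Lahti \cite{L1}, \cite{L2} and Eriksson-Bique \cite{E}. They deduce finiteness of the perimeter from finiteness of the Hausdorff measure of a boundary, and do not treat the exact formula in one direction.

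We keep the reduction to lines used by Federer and Chleb\'\i k, and replace the rest by two observations.
\begin{itemize}
\item[(1)] If two points of a graph are joined by a vector with horizontal part $v$, and $y$ is any vector with the same horizontal part, then either the first point moved by $y$ or the second moved by $-y$ lies in the epigraph. Averaging this alternative gives the constant $\frac12$ directly (Lemma 4.1).
\item[(2)] The set where $A$ has upper density at least $\frac12$ is of type $G_\delta$, and by (1) it is dense among the hits of almost every line. The same holds for $A^c$, so Baire's theorem applies (Theorem 4.3).
\end{itemize}
No exhaustion, touching ball or auxiliary constant is needed. Double counting, and the use of Baire's theorem on a closed set together with the endpoints of its complementary intervals, are of course old devices. The contribution here is their application to this problem.

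The whole argument is in Section 4. Section 3 recalls two standard integral formulas, which are also the starting point of \cite{C}. We include their proofs, so that no result of \cite{C} or of the theory of $BV$ functions is assumed.

\section{NOTATION AND TERMINOLOGY}

We write $H_k$ for $k$-dimensional Hausdorff outer measure, normalized to agree with Lebesgue outer measure on $\R^k$. The closed ball is $B(x,r)$, the characteristic function of $A$ is $\chi^A$, and $\#S\in\{0,1,\dots,\infty\}$ is the number of elements of $S$. Points of $\R^n=\R^{n-1}\times\R$ are written $(z,t)$, and
$$A_z=\{t\in\R:(z,t)\in A\}$$
is the section of $A$ over $z$. Integrals in $z$, and the words ``almost every $z$'', refer to $H_{n-1}$. The case $n=1$ is included if $\R^0$ is read as a point of measure one.

\head{2.1 Densities and boundaries.}
For an arbitrary set $A\subset\R^n$ let
$$\theta_r(x,A)=\frac{H_n(A\cap B(x,r))}{H_n(B(x,r))},\qquad \ud(x,A)=\limsup_{r\to0+}\theta_r(x,A).$$
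The essential and the preponderant boundary of $A$ are
\begin{align*}
\fre A&=\{x:\ \ud(x,A)>0\ \text{ and }\ \ud(x,A^c)>0\},\\
\frp A&=\{x:\ \ud(x,A)\ge\tfrac12\ \text{ and }\ \ud(x,A^c)\ge\tfrac12\}.
\end{align*}
Even for nonmeasurable $A$, the ratio $\theta_r(x,A)$ is continuous in $x$. Hence, for each $c$,
\begin{equation}\label{gdelta}
\{x:\ud(x,A)\ge c\}=\bigcap_{k=1}^\infty\ \bigcup_{0<r<1/k}\{x:\theta_r(x,A)>c-\tfrac1k\}
\end{equation}
is of type $G_\delta$. In particular $\ud(\cdot,A)$ is a Borel function, and both boundaries are Borel sets.

\head{2.2 Projection measures.}
For $\tau\in S^{n-1}$ let $p_\tau$ be the orthogonal projection onto $\tau^\perp$. Define
$$\mu_\tau(S)=\lim_{\delta\to0+}\ \inf\sum_j H_{n-1}(p_\tau(B_j)),$$
where the infimum is over countable covers of $S$ by Borel sets $B_j$ of diameter at most $\delta$. This is Carath\'eodory's construction \cite[2.10.1]{F}, so $\mu_\tau$ is countably additive on Borel sets.

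\head{2.3 Directional variation.}
Let $\Omega\subset\R^n$ be open. If $A\cap\Omega$ is Lebesgue measurable, then
$$P_{\Omega,\tau}(A)=\sup\Big\{\int_\Omega\chi^A\,\partial_\tau\varphi\,dx:\ \varphi\in C_0^\infty(\Omega),\ |\varphi|\le1\Big\}.$$
Otherwise $P_{\Omega,\tau}(A)=\infty$. For $\tau=e_n$ we write $P_{\Omega,n}$, $\mu_n$ and $p_n$.

\head{2.4 Hits.}
For a measurable set $S\subset\R$, let $O(S)$ be the union of all open intervals $J$ with $H_1(J\setminus S)=0$. Intervals with rational endpoints give the same union, so $H_1(O(S)\setminus S)=0$. The open sets $O(S)$ and $O(S^c)$ are disjoint. The points of the closed set
$$M(S)=\R\setminus\big(O(S)\cup O(S^c)\big)$$
are the \emph{hits} of $S$. By connectedness, an interval without hits lies in $O(S)$ or in $O(S^c)$. Thus an open interval contains a hit if and only if it meets both $S$ and $S^c$ in positive measure.

\section{AUXILIARY RESULTS}

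\noindent{\bf 3.1 Standard facts.}\
Besides the basic theorems of Lebesgue integration, we use the following.
\begin{itemize}
\item[(i)] A measurable subset of $\R^k$ has density $1$ at almost all of its points (Lebesgue).
\item[(ii)] In a closed subset of $\R$, the intersection of two dense $G_\delta$ subsets is dense (Baire).
\item[(iii)] If $F\subset\R^k$ is measurable and of finite measure, then $H_k(F\cap(F-v))\to H_k(F)$ as $v\to0$.
\item[(iv)] Every $A\subset\R^n$ has a Borel hull, that is, a Borel set $A'\supset A$ with $H_n(A'\cap B)=H_n(A\cap B)$ for all measurable $B$.
\item[(v)] Projections of Borel sets are Lebesgue measurable \cite[2.2.13]{F}.
\end{itemize}

\medskip
The next two lemmas are well known; see \cite[2.10.10]{F} and \cite[Section 3.11]{AFP}. Neither involves the boundaries defined in 2.1.

\head{3.2 Lemma.}
{\it If $B\subset\R^n$ is a Borel set, then $z\mapsto\#B_z$ is measurable and $\mu_n(B)=\int\#B_z\,dz$.}

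\begin{proof}
Let $Q$ run over the half-open dyadic cubes of side $2^{-j}$. As $j\to\infty$, the measurable functions $\sum_Q\chi^{p_n(B\cap Q)}$ increase to $\#B_z$. Hence the sums $\sigma_j=\sum_QH_{n-1}(p_n(B\cap Q))$ increase to $\int\#B_z\,dz$. The definition of $\mu_n$ gives $\mu_n(B)\le\lim\sigma_j$. Conversely, subadditivity gives $H_{n-1}(p_n(B\cap Q))\le\mu_n(B\cap Q)$, so $\sigma_j\le\mu_n(B)$.
\end{proof}

\head{3.3 Lemma.}
{\it If $\Omega\subset\R^n$ is open and $A\subset\R^n$ is a Borel set, then $m(z)=\#(\Omega_z\cap M(A_z))$ is a Borel function and $P_{\Omega,n}(A)=\int m(z)\,dz$.}

\begin{proof}
By 2.4, $m(z)\ge k$ if and only if $\Omega_z$ contains $k$ disjoint compact intervals with rational endpoints, each meeting both $A_z$ and $A_z^c$ in positive measure. So $m$ is Borel by Fubini's theorem.

If $m(z)<\infty$, then on each component of $\Omega_z$ the function $\chi^{A_z}$ agrees almost everywhere with a step function with values in $\{0,1\}$ that jumps only at hits. Hence $\int\chi^A(z,t)\,\partial_n\varphi(z,t)\,dt\le m(z)$ for each $\varphi$ as in 2.3. Integrating gives $P_{\Omega,n}(A)\le\int m$.

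For the converse let $s>0$, and consider the open set $\Omega^s=\{x:[x,x+se_n]\subset\Omega\}$ and the function $g_s(x)=(\chi^A(x+se_n)-\chi^A(x))/s$. If $\psi\in C_0^\infty(\Omega^s)$ and $|\psi|\le1$, then $\varphi(x)=-\frac1s\int_0^s\psi(x-ue_n)\,du$ is admissible in 2.3, and $\int\chi^A\partial_n\varphi=\int g_s\psi$. Therefore
$$\int_{\Omega^s}|g_s|\,dx\le P_{\Omega,n}(A).$$
Given $z$ and an integer $k\le m(z)$, choose $k$ disjoint intervals $[a,b]\subset\Omega_z$, each having one endpoint a density point of $A_z$ and the other a density point of $A_z^c$. They lie in $(\Omega^s)_z$ for small $s$, and for each of them
$$\int_a^bg_s(z,t)\,dt=\frac1s\int_b^{b+s}\chi^{A_z}\,dt-\frac1s\int_a^{a+s}\chi^{A_z}\,dt\longrightarrow\pm1\quad(s\to0+).$$
So $\liminf_{s\to0+}\int_{(\Omega^s)_z}|g_s(z,t)|\,dt\ge m(z)$, and Fatou's lemma gives $\int m\le P_{\Omega,n}(A)$.
\end{proof}

\section{REPRESENTATION OF DIRECTIONAL VARIATIONS}

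\noindent{\bf 4.1 Lemma.}\
{\it Let $E\subset\R^{n-1}$ be a Borel set and $h:E\to\R$ a Borel function. Put $x_z=(z,h(z))$ and $G=\{(z,t):z\in E,\ t\ge h(z)\}$. Then $\ud(x_z,G)\ge\frac12$ for almost every $z\in E$.}

\begin{proof}
Let $F\subset E$ be a bounded Borel set on which $\ud(x_z,G)<\frac12$. It suffices to show that $F$ is null.

Fix $y=(v,s)\in\R^{n-1}\times\R$. If $z$ and $w=z+v$ both belong to $F$, then
$$x_z+y\in G\qquad\text{or}\qquad x_w-y\in G,$$
because the first condition says $s\ge h(w)-h(z)$ and the second says $s\le h(w)-h(z)$. Integrating over $z\in F\cap(F-v)$, we obtain
$$\int_F\chi^G(x_z+y)\,dz+\int_F\chi^G(x_w-y)\,dw\ \ge\ H_{n-1}(F\cap(F-v)).$$
Now average over $y\in B(0,r)$. Since the ball is symmetric, both integrals have the same average, and
$$2\int_F\theta_r(x_z,G)\,dz\ \ge\ \inf_{|v|\le r}H_{n-1}(F\cap(F-v)).$$
Let $r\to0+$. By 3.1(iii) and Fatou's lemma, applied to $1-\theta_r\ge0$,
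$$2\int_F\ud(x_z,G)\,dz\ge H_{n-1}(F).$$
As $2\,\ud(x_z,G)<1$ on $F$, this forces $H_{n-1}(F)=0$.
\end{proof}

Part (b) of the next lemma and its proof are as in \cite[Lemma 4.2]{C}. Part (c) takes the place of the touching ball argument of \cite{C}.

\head{4.2 Lemma.}
{\it Let $A\subset\R^n$ be a Borel set. For almost every $z\in\R^{n-1}$:
\begin{itemize}
\item[(a)] $\ud((z,t),A)=1$ for almost every $t\in A_z$;
\item[(b)] $\ud((z,t),A^c)=0$ for every $t\in O(A_z)$;
\item[(c)] $\ud((z,t),A)\ge\frac12$ for every finite endpoint $t$ of a component of $O(A_z)$.
\end{itemize}}

\begin{proof}
(a) This follows from 3.1(i) and Fubini's theorem.

(b) For $p<q$ put $E_{p,q}=\{z:H_1(\,]p,q[\,\setminus A_z)=0\}$. By Fubini's theorem, $E_{p,q}$ is Borel and $A$ contains almost all of $E_{p,q}\times\,]p,q[$. If $z$ is a density point of $E_{p,q}$ and $p<t<q$, then for small $r$
$$H_n\big(B((z,t),r)\setminus A\big)\le2r\,H_{n-1}\big(B(z,r)\setminus E_{p,q}\big)=o(r^n).$$
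It remains to discard, for all rational $p<q$, the null set of points of $E_{p,q}$ that are not its density points.

(c) Fix a rational $q$ and put
$$h(z)=\inf\{p\le q:\ H_1(\,]p,q[\,\setminus A_z)=0\}.$$
This function is Borel, since $\{h\le p\}=E_{p,q}$ for $p<q$. Apply Lemma 4.1 to $h$ on $E=\{-\infty<h<q\}$. By Fubini's theorem, $A$ contains almost all of the part of $G$ in the open half-space $\{t<q\}$. This half-space contains $x_z$ for $z\in E$, so
$$\ud((z,h(z)),A)\ge\ud(x_z,G)\ge\tfrac12\quad\text{for almost every }z\in E.$$
A finite left endpoint of a component of $O(A_z)$ equals $h(z)$ when $q$ is chosen in that component. As there are countably many $q$, this proves (c) for left endpoints. For right endpoints, reflect $A$ by $(z,t)\mapsto(z,-t)$.
\end{proof}

\head{4.3 Theorem.}
{\it Let $A\subset\R^n$ be a Borel set. For almost every $z\in\R^{n-1}$,
$$(\frp A)_z\subset(\fre A)_z\subset M(A_z),$$
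and the first of these sets is dense in the last.}

\begin{proof}
Fix $z$ for which Lemma 4.2 holds for both $A$ and $A^c$. Write $O=O(A_z)$, $O'=O(A_z^c)$ and $M=M(A_z)$. The first inclusion is trivial, and the second follows from 4.2(b). Put
$$D=\{t:\ud((z,t),A)\ge\tfrac12\},\qquad D'=\{t:\ud((z,t),A^c)\ge\tfrac12\}.$$
We claim that every open interval $J$ that meets $M$ also meets $M\cap D$.

Suppose first that $J$ meets $O$. Since $J\not\subset O$, it contains an endpoint of a component of $O$. This endpoint belongs to neither of the disjoint open sets $O$ and $O'$, so it lies in $M$. It lies in $D$ by 4.2(c).

Suppose next that $J$ misses $O$. Since $J$ contains a hit, $J\cap A_z$ has positive measure. Almost every point of $J\cap A_z$ lies outside $O'$, hence in $M$, and lies in $D$ by 4.2(a). This proves the claim.

Thus $M\cap D$ is dense in $M$, and by symmetry so is $M\cap D'$. Both sets are of type $G_\delta$ by \eqref{gdelta}. By Baire's theorem, $M\cap D\cap D'=(\frp A)_z$ is dense in $M$.
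\end{proof}

\head{4.4 Theorem (Chleb\'\i k).}
{\it For every nonempty open set $\Omega\subset\R^n$, every set $A\subset\R^n$ and every $\tau\in S^{n-1}$,
$$P_{\Omega,\tau}(A)=\mu_\tau(\Omega\cap\fre A)=\mu_\tau(\Omega\cap\frp A).$$}

\begin{proof}
After an orthogonal transformation we may take $\tau=e_n$.

Suppose that $A\cap\Omega$ is measurable. Replacing $A$ by a Borel set that differs from $A\cap\Omega$ by a null set changes none of the three quantities, so we may assume that $A$ is Borel. A dense subset of a finite set is the whole set, and a dense subset of an infinite subset of $\R$ is infinite. Since $\Omega_z$ is open, Theorem 4.3 therefore gives
$$\#(\Omega_z\cap M(A_z))=\#(\Omega\cap\fre A)_z=\#(\Omega\cap\frp A)_z$$
for almost every $z$. Integrate, and use Lemmas 3.2 and 3.3.

Suppose that $A\cap\Omega$ is not measurable, so that $P_{\Omega,n}(A)=\infty$. Let $A'$ and $A''$ be Borel hulls of $A$ and $A^c$. The set $\Omega\cap A'\cap A''$ contains the nonmeasurable set $\Omega\cap A'\setminus A$, so it has positive measure. Almost all of its points are density points of both $A'$ and $A''$, and therefore belong to $\frp A$. By Fubini's theorem, $(\Omega\cap\frp A)_z$ is infinite for a set of $z$ of positive measure. By Lemma 3.2, $\mu_n(\Omega\cap\fre A)\ge\mu_n(\Omega\cap\frp A)=\infty$.
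\end{proof}

\head{4.5 Remark.}
The perimeter of $A$ in $\Omega$ is at most $\sum_iP_{\Omega,e_i}(A)$, and $\mu_\tau\le H_{n-1}$. So Theorem 4.4 contains Federer's criterion, in the stronger form that $H_{n-1}(\Omega\cap\frp A)<\infty$ implies finite perimeter in $\Omega$. The integralgeometric formula for the perimeter follows by averaging over $\tau$, as in \cite[4.7--4.9]{C}.

\head{4.6 Finer boundaries.}
Chleb\'\i k \cite[4.11]{C} asks how small a boundary can be used in such formulas. A half-space shows that the constant $\frac12$ cannot be raised. The radii, however, can be prescribed. Fix a sequence of positive numbers $r_j\to0$, and replace $\ud(x,A)$ by $\limsup_j\theta_{r_j}(x,A)$ in the definition of $\frp A$. The resulting boundary is contained in $\frp A$. Formula \eqref{gdelta} holds with the union taken over the radii $r_j$, $j\ge k$, and the proofs of 4.1--4.4 apply unchanged. Hence Theorem 4.4 is true for this boundary as well.

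The category argument gives no control of lower densities, and so says nothing about the strong boundaries of \cite[4.11]{C}. For a finite perimeter criterion in terms of those, see \cite{L2}.

\end{document}
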